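\documentclass[english]{article}
\usepackage[colorlinks=true,citecolor=black,linkcolor=black,urlcolor=blue]{hyperref}
\usepackage{amsmath,amssymb}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{\texttt{arXiv:#1}}}
\def\F{\mathcal{F}}
\def\ex{\textrm{ex}}
\def\qed{$\hfill\Box$}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{A critical-edge theorem for tripartite 3-graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Mantel's theorem extends, for large orders, from the triangle to every non-bipartite graph that is one edge away from being bipartite. We prove a theorem of this kind for 3-graphs. We determine all 3-graphs $F$ such that every large $F$-free 3-graph of order $n$ with minimum degree close to $n^2/9$ is tripartite: they are characterised by three colouring conditions. For each non-tripartite $F$ with this property and all large $n$, the balanced complete tripartite 3-graph $S_3(n)$ is the unique $F$-free 3-graph of order $n$ and maximum size. Sanitt and Talbot proved that $S_3(n)$ is extremal when $K_4^-=\{123,124,134\}$ and $F_6=\{123,124,345,156\}$ are both forbidden. For large $n$ our theorem removes $K_4^-$ from their result and replaces $F_6$ by any member of an infinite class, which includes 3-graphs lying in no blow-up of $F_6$.
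\end{abstract}

\section{Introduction}
A \emph{3-graph} $G$ consists of a vertex set $V(G)$ and a set $E(G)$ of triples of vertices, called \emph{edges}. Its \emph{order} is $|V(G)|$ and its \emph{size} is $e(G)=|E(G)|$. The \emph{link} of a vertex $x$ is the graph of pairs $yz$ with $xyz\in E(G)$. The size of the link is the \emph{degree} $d(x)$, and $\delta(G)$ denotes the minimum degree.

We say that $G$ is \emph{$\F$-free} if no member of the family $\F$ occurs in $G$ as a subgraph. The largest size of an $\F$-free 3-graph of order $n$ is the \emph{Tur\'an number} $\ex(n,\F)$, and the limit of $\ex(n,\F)/\binom n3$ is the \emph{Tur\'an density} $\pi(\F)$.

A \emph{tripartition} of $G$ is a partition of $V(G)$ into three classes such that each edge has one vertex in each class, and $G$ is \emph{tripartite} if it has one. The largest tripartite 3-graph of order $n$ is complete and has classes as equal as possible. We denote it by $S_3(n)$ and its size by $s_3(n)$. A \emph{homomorphism} from $F$ to $G$ is a map $V(F)\to V(G)$ taking edges to edges. One exists iff $F$ is contained in a \emph{blow-up} of $G$, that is, in a 3-graph obtained from $G$ by replacing vertices by disjoint sets and edges by complete tripartite 3-graphs.

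The first Tur\'an problem shown to have $S_3(n)$ as its solution concerns $K_4^-=\{123,124,134\}$ and $F_5=\{123,124,345\}$.
\begin{thm}[Bollob\'as \cite{B}]
For every $n\geq 3$ the only $\{K_4^-,F_5\}$-free 3-graph of order $n$ and maximum size is $S_3(n)$.
\end{thm}
Frankl and F\"uredi \cite{FF} showed that forbidding $F_5$ suffices when $n$ is large, and Keevash and Mubayi \cite{KM} lowered the threshold to $n\geq 33$ and proved stability. Liu, Ren and Wang \cite{LRW} proved that an $F_5$-free 3-graph of order $n\geq 5000$ with minimum degree above $4n^2/45$ is tripartite, and that this constant is optimal.

The 3-graph $F_6=\{123,124,345,156\}$ lies in no blow-up of $F_5$. Baber and Talbot \cite{BT} used flag algebras to prove that $\pi(F_6)=2/9$, together with a stability theorem. The following exact result is our starting point.
\begin{thm}[Sanitt and Talbot \cite{ST}]\label{st:thm}
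For every $n\geq 3$ other than $5$ the only $\{K_4^-,F_6\}$-free 3-graph of order $n$ and maximum size is $S_3(n)$.
\end{thm}

For 2-graphs all results of this type are, for large $n$, instances of one theorem.
\begin{thm}[Simonovits \cite{S}, Erd\H os and Simonovits \cite{ES}]\label{crit:thm}
Let $F$ be a non-bipartite graph. Suppose that $F-e$ is bipartite for some edge $e$. Then there is $\epsilon>0$ such that, for $n$ large, every $F$-free graph of order $n$ with minimum degree at least $(1/2-\epsilon)n$ is bipartite, and the balanced complete bipartite graph is the unique $F$-free graph of order $n$ and maximum size. If there is no such edge then both conclusions fail.
\end{thm}

The situation for 3-graphs is less simple. Balogh, Clemen and Luo \cite{BCL} proved that $\ex(n,F)=s_3(n)$ for large $n$ when $F$ is formed from $S_3(3m)$, $m\geq 2$, by adding a new vertex and one edge joining it to two vertices of the same class. They asked which subgraphs of blow-ups of $F_5$ have Tur\'an number $s_3(n)$, and showed that the obvious translation of Theorem \ref{crit:thm} is false. A simpler counterexample was given by Zhao et al.\ \cite{Z}. Li and Liu \cite{LL} found a 3-graph of Tur\'an density $2/9$ whose near-extremal 3-graphs can be far from tripartite.

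We show that three conditions are needed in place of one. Call a non-tripartite 3-graph $F$ \emph{critical} if it satisfies all of the following.
\begin{itemize}
\item[(C1)] For some edge $e$, there is a tripartition of $F-e$ in which $e$ lies inside one class.
\item[(C2)] For some edge $e$ that shares at most one vertex with each other edge, there is a tripartition of $F-e$ in which $e$ meets exactly two classes.
\item[(C3)] For some vertex $z$, there is a tripartition $V_1,V_2,V_3$ of $F-z$ in which each pair in the link of $z$ lies inside $V_1$ or inside $V_2$.
\end{itemize}
The edges in (C1) and (C2) may be different, and need not contain $z$.

\begin{thm}\label{main:thm}
There is an absolute constant $\epsilon>0$ such that the following holds for every non-tripartite 3-graph $F$ and all $n\geq n_0(F)$.
\begin{itemize}
\item[(a)] If $F$ is critical then every $F$-free 3-graph of order $n$ with minimum degree at least $(1/9-\epsilon)n^2$ is tripartite. Moreover $\ex(n,F)=s_3(n)$, and $S_3(n)$ is the only $F$-free 3-graph of this order and size.
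\item[(b)] If $F$ is not critical then there is a non-tripartite $F$-free 3-graph of order $n$ with minimum degree at least $n^2/9-O(n)$.
\end{itemize}
\end{thm}

The 3-graphs of Balogh, Clemen and Luo described above are critical, and so is $F_5$. For $F_6$ take $e=345$, $z=5$ and the three partitions
\[
345\,|\,1\,|\,26,\qquad 346\,|\,1\,|\,25,\qquad 34\,|\,16\,|\,2 .
\]
\begin{cor}\label{f6:cor}
For $n$ large, the only $F_6$-free 3-graph of order $n$ and maximum size is $S_3(n)$.
\end{cor}
Thus $K_4^-$ can be dropped from Theorem \ref{st:thm} when $n$ is large. We do not reprove that theorem for small $n$, and there $K_4^-$ cannot be dropped: the triples through a fixed vertex form an $F_6$-free 3-graph with more than $s_3(n)$ edges for $4\leq n\leq 9$.

Theorem \ref{main:thm} also reaches beyond the blow-ups of $F_6$. On the vertex set $\{0,1,\ldots,9\}$ let
\[
F_{10}=\{123,124,345,156,378,478,579,290,680\}\supset F_6 .
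\]
This is critical, with $e=345$, $z=5$ and the partitions
\[
0345\,|\,189\,|\,267,\qquad 3469\,|\,017\,|\,258,\qquad 034\,|\,1679\,|\,28 .
\]
It remains critical if the vertices other than $3,4,5$ are blown up arbitrarily. A homomorphism $F_{10}\to F_6$ would send both $12$ and $78$ to $12$, the only pair of $F_6$ in two edges, and would therefore fix $5$. As no edge of $F_6$ contains $25$, it would send $1,7\mapsto1$ and $2,8\mapsto 2$, and then $6\mapsto 6$. The edge $680$ would then have no image, so there is no such homomorphism.

The Tur\'an density of a critical 3-graph can already be deduced from a theorem of Chen, Qi, Yang and Zhao \cite{CQYZ}. They showed that $F_{3,2}=\{123,124,125,345\}$ and $C_5^-=\{123,124,135,345\}$ together have density $2/9$, and (C1) and (C2) place $F$ in blow-ups of these two 3-graphs. What Theorem \ref{main:thm} adds is the exact result and the characterisation. Our proof does not use their theorem and needs no computer.

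From \cite{ST} we borrow the labelled link-graph of an edge and the convexity argument that finds an edge with a large neighbourhood. We analyse this link-graph by the weight-shifting method of Motzkin and Straus \cite{MS}. The passage from approximate to exact structure follows the stability method of Simonovits \cite{S}; general frameworks for this step are given in \cite{LMR,HLZ}.

\section{Tur\'an number}
\emph{Proof of Theorem \ref{main:thm}:} We start with (b). Consider three 3-graphs of order $n$.
\begin{itemize}
\item $G_1$ is $S_3(n)$ together with a triple $uvw$ inside one class.
\item $G_2$ is obtained from $S_3(n)$ by choosing $u,v$ in one class and $w$ in another, deleting all edges containing $uw$ or $vw$, and adding $uvw$.
\item $G_3$ is $S_3(n-1)$ together with a new vertex $z$, whose link consists of all pairs inside the first class and all pairs inside the second.
\end{itemize}
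Each has minimum degree at least $n^2/9-O(n)$. Each contains $F_5$ and so is not tripartite. Since $F$ is not tripartite, a copy of $F$ in $G_1$ or $G_2$ must use $uvw$, and a copy in $G_3$ must use $z$. Restricting the three classes to a copy of $F$ in $G_i$ therefore shows that $F$ satisfies (C$i$). So if $F$ is not critical then one of $G_1,G_2,G_3$ is $F$-free.

For (a) we replace $F$ by three standard 3-graphs. Each consists of the complete tripartite 3-graph on classes $X_1,X_2,X_3$ with the following additions.
\begin{itemize}
\item[$P_t$:] All classes have size $t$. There are new vertices $u,v,w$ forming an edge. We join $u$ and $v$ to all pairs in $X_2\times X_3$, and $w$ to all pairs in $X_1\times X_3$.
\item[$Q_t$:] As $P_t$, except that $w$ is joined to $X_2\times X_3$ instead.
\item[$R_t$:] Here $X_1=X_1'\cup X_1''$ and $X_2=X_2'\cup X_2''$, where $X_1',X_1'',X_2',X_2'',X_3$ are disjoint sets of size $t$. A new vertex $z$ is joined to all pairs in $X_1'\times X_1''$ and in $X_2'\times X_2''$.
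\end{itemize}
Let $F$ be critical and put $t=|V(F)|$. Condition (C1) gives $F\subseteq Q_t$ and (C2) gives $F\subseteq P_t$. All links in $Q_t$ are bipartite, so the link in $F$ of the vertex $z$ from (C3) is bipartite. Splitting $V_1$ and $V_2$ according to its bipartition gives $F\subseteq R_t$. Hence every $F$-free 3-graph is $\{P_t,Q_t,R_t\}$-free.

Call a 3-graph $G$ \emph{clean} if none of $P_1,Q_1,R_1$ has a homomorphism to $G$. The main step is the following lemma.
\begin{lemma}\label{key:lem}
Let $0\leq\eta<1/9$. If $G$ is clean, of order $n$, and $\delta(G)\geq(1/9-\eta)n^2$, then some set of at least $(1-30\sqrt\eta)n$ vertices induces a tripartite 3-graph.
\end{lemma}
A second lemma deals with the exceptional vertices and edges.
\begin{lemma}\label{exact:lem}
Let $\gamma=10^{-10}$ and let $n$ be large in terms of $t$. Suppose that $G$ is $\{P_t,Q_t,R_t\}$-free of order $n$, that $\delta(G)\geq(1/9-\gamma)n^2$, and that $G$ has a tripartite subgraph of size at least $(1/27-\gamma)n^3$. Then $G$ is tripartite.
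\end{lemma}
We also use two standard results.
\begin{thm}[Erd\H os \cite{E}]\label{box:thm}
Given $k,t$ and $\eta>0$, if $V$ is a sufficiently large set then every subset of $V^k$ of size at least $\eta|V|^k$ contains a product $X_1\times\cdots\times X_k$ of pairwise disjoint sets of size $t$.
\end{thm}
\begin{thm}[Removal lemma \cite{G,RNSSK}]\label{rem:thm}
Let $H$ be a fixed 3-graph. A 3-graph of order $n$ with $o(n^{|V(H)|})$ copies of $H$ can be made $H$-free by deleting $o(n^3)$ edges.
\end{thm}

Put $\epsilon=10^{-24}$, and let $G$ be $F$-free of large order $n$ with $\delta(G)\geq(1/9-\epsilon)n^2$. Let $\mathcal H$ be the finite family of 3-graphs of order at most six that are not clean. Since $P_1,Q_1,R_1$ have order six, every $\mathcal H$-free 3-graph is clean. Each $H\in\mathcal H$ has a blow-up containing $P_t$, $Q_t$ or $R_t$, so by Theorem \ref{box:thm} there are only $o(n^{|V(H)|})$ copies of $H$ in $G$.

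By Theorem \ref{rem:thm} we can make $G$ clean by deleting at most $\xi n^3$ edges, where $\xi=o(1)$. Discard the at most $3\sqrt\xi\,n$ vertices that lose more than $\sqrt\xi\,n^2$ edges. This leaves a clean subgraph $G'$ of order $m=(1-o(1))n$ with $\delta(G')\geq(1/9-2\epsilon)m^2$. By Lemma \ref{key:lem}, $G'$ has a tripartite subgraph of size at least
\[
e(G')-30\sqrt{2\epsilon}\,m\cdot\frac{m^2}{2}\geq\left(\frac1{27}-\epsilon-15\sqrt{2\epsilon}\right)m^3\geq\left(\frac1{27}-\gamma\right)n^3 .
\]
Lemma \ref{exact:lem} now shows that $G$ is tripartite, which is the first assertion of (a).

For the second, fix $n_1$ such that for all $m\geq n_1$ the first assertion holds at order $m$ and
\[
s_3(m)-s_3(m-1)\geq\lfloor m/3\rfloor^2\geq(1/9-\epsilon/2)m^2 .
\]
Let $G$ be $F$-free of order $n$ with $e(G)\geq s_3(n)$, where $n>n_1$ and $\epsilon n^2/2>n_1^3$. While the current order $m$ exceeds $n_1$, delete a vertex of degree less than $(1/9-\epsilon)m^2$ if there is one. Each deletion increases the difference between the current size and $s_3(m)$ by at least $\epsilon m^2/2$.

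Suppose that some vertex is deleted. From then on the difference exceeds $n_1^3$, so the process stops at an order $m>n_1$. The resulting 3-graph is tripartite by the first assertion, yet it has more than $s_3(m)$ edges, which is impossible. So no vertex is deleted, $G$ is tripartite, and $G=S_3(n)$. Since $S_3(n)$ is $F$-free, the proof is complete. \qed

\medskip
To prove Lemma \ref{key:lem} we look at the neighbourhood of an edge. Write $N(xy)=\{z:xyz\in E(G)\}$, and for an edge $xyz$ put
\[
\Gamma_{xyz}=N(xy)\cup N(xz)\cup N(yz).
\]
Note that, unlike in \cite{ST}, this set includes $x$, $y$ and $z$.
\begin{lemma}\label{ax:lem}
If $G$ is clean and $xyz\in E(G)$ then $N(xy)$, $N(xz)$, $N(yz)$ are pairwise disjoint and form a tripartition of $G[\Gamma_{xyz}]$.
\end{lemma}

Fix an edge $abc$ and write $\Gamma=\Gamma_{abc}$. From now on, until the end of the proof of Lemma \ref{work:lem}, the letters $i,j,k$ stand for $a,b,c$ in any order. Put $V_i=N(jk)$, so that $i\in V_i$ and $\Gamma=V_a\cup V_b\cup V_c$. For distinct $p,q\in V(G)$ the set of \emph{labels} of $pq$ is
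\[
l(pq)=\{h\in\{a,b,c\}:hpq\in E(G)\}.
\]
We call $p$ and $q$ \emph{adjacent} if $l(pq)\neq\emptyset$. This defines a labelled graph $L$ on $V(G)$, the \emph{link-graph} of $abc$. An edge of $L$ with two labels is \emph{double}.

\begin{lemma}\label{struct:lem}
If $G$ is clean then $L$ has the following properties.
\begin{itemize}
\item[(i)] No two vertices of $V_i$ are adjacent. If $p\in V_i$ and $p'\in V_j$ are adjacent then $l(pp')=\{k\}$.
\item[(ii)] Let $p\in V_i$, $q\neq q'$ and $j\in l(pq)$. If $j\in l(pq')$ then $l(qq')=\emptyset$. If $k\in l(pq')$ then $l(qq')\subseteq\{i\}$.
\item[(iii)] Every edge of $L$ meeting $\Gamma$ has exactly one label.
\item[(iv)] If $p\in V_i$ and $p'\in V_j$ are adjacent and $q$ is adjacent to both, then $l(pq)=\{j\}$ and $l(p'q)=\{i\}$.
\item[(v)] No edge of $L$ has three labels, and no label appears on all three edges of a triangle.
\item[(vi)] Let $l(qq')=\{i,j\}$. There is no vertex $y$ such that both $l(yq)$ and $l(yq')$ meet $\{i,j\}$. There is no $y\in V_k$ such that either of them meets $\{i,j\}$.
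\end{itemize}
\end{lemma}

These properties allow us to bound the degrees in an edge whose neighbourhood is largest.
\begin{lemma}\label{work:lem}
Let $G$ be clean of order $n$, let $abc$ be an edge maximising $|\Gamma_{abc}|$, and put $r=1-|\Gamma_{abc}|/n$. Then
\[
\frac{d(a)+d(b)+d(c)}{n^2}\leq\frac13+\max\left\{0,r-\frac13\right\}-\frac{r^2}{99}.
\]
\end{lemma}

\emph{Proof of Lemma \ref{key:lem}:} Choose $abc$ and $r$ as in Lemma \ref{work:lem}. By Lemma \ref{ax:lem} and the Cauchy--Schwarz inequality,
\[
e(G)|\Gamma_{abc}|\geq\sum_{xyz\in E(G)}|\Gamma_{xyz}|=\sum_{xy\in\binom{V(G)}2}|N(xy)|^2\geq\frac{18\,e(G)^2}{n^2}.
\]
Since $e(G)\geq n\delta(G)/3$ we get $|\Gamma_{abc}|\geq(2/3-6\eta)n$, that is, $r\leq1/3+6\eta$. Lemma \ref{work:lem} then gives
\[
\frac13-3\eta\leq\frac13+6\eta-\frac{r^2}{99},
\]
so $r\leq30\sqrt\eta$. By Lemma \ref{ax:lem} the set $\Gamma_{abc}$ induces a tripartite 3-graph. \qed

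\medskip
\emph{Proof of Lemma \ref{work:lem}:} Put $s=1-r>0$. For $p\in V_i$ let $N^*(p)=N(pj)\cup N(pk)$, the set of neighbours of $p$ in $L$ along edges labelled $j$ or $k$. Given non-negative weights $x=(x(p))_{p\in V(G)}$, write $x(S)$ for the total weight of a set $S$ and define
\[
W(x)=\sum_{pq\in E(L)}|l(pq)|\,x(p)x(q),\qquad M(x)=\sum_{p\in\Gamma}x(p)\,x(N^*(p)).
\]
Let $x^0$ give every vertex weight $1/n$. The quantity to be bounded is $W(x^0)$.

If $p\in V_i$ then $pjk$ is an edge of $G$, and $\Gamma_{pjk}$ is the disjoint union of $V_i$ and $N^*(p)$. The choice of $abc$ therefore gives $|N^*(p)|\leq|\Gamma|-|V_i|$, and so
\[
M(x^0)\leq\sum_{i}\frac{|V_i|}{n}\left(s-\frac{|V_i|}{n}\right)\leq\frac{2s^2}{3}.
\]
This is our only use of maximality.

Put $\theta=r/33$. Among all weightings with $x(\Gamma)=s$ and $x(V(G)\setminus\Gamma)=r$, choose $x$ to maximise $W(x)-(\theta/s)M(x)$ and, subject to this, to have smallest support. Comparing $x$ with $x^0$ gives
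\begin{equation}\label{comp:eq}
W(x^0)\leq W(x)+\theta\left(\frac{2s}{3}-\frac{M(x)}{s}\right).
\end{equation}
Let $K$ be the part of the support inside $\Gamma$ and $Z$ the part outside. The function being maximised is a linear combination of the products $x(p)x(q)$ with $pq\in E(L)$. It therefore changes linearly when weight is moved between two non-adjacent vertices. If two such vertices were both in $K$ or both in $Z$, we could move all the weight of one to the other without loss. Hence $K$ and $Z$ are cliques in $L$.

By Lemma \ref{struct:lem} (i), $K$ has at most one vertex in each $V_i$; call it $p_i$ if it exists. Let $Z'$ be the set of vertices of $Z$ with at least two neighbours in $K$, and let $U=Z\setminus Z'$. We split the edges of $L$ inside the support into three groups.

\medskip
\textbf{Edges inside $K\cup Z'$.} Suppose that $q\in Z'$ is adjacent to $p_i$ and $p_j$. By Lemma \ref{struct:lem} (iv) we have $l(p_iq)=\{j\}$ and $l(p_jq)=\{i\}$. It follows that $q$ is not also adjacent to $p_k$, since that would force $l(p_iq)=\{k\}$. Two such vertices $q$ would be non-adjacent by Lemma \ref{struct:lem} (ii), so there is at most one; call it $q_k$ if it exists. If $q_i$ and $q_j$ both exist then Lemma \ref{struct:lem} (ii), applied at $p_k$, gives $l(q_iq_j)=\{k\}$.

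Let $y_i=x(p_i)+x(q_i)$, where a vertex that does not exist contributes $0$. We have shown that $L[K\cup Z']$ has no double edges and is complete multipartite with classes $\{p_i,q_i\}$. Also $N^*(p_i)$ contains all its vertices outside the class of $p_i$. Put
\[
\mu=x(U),\qquad h=x(Z')=r-\mu,\qquad Y=y_a+y_b+y_c=s+h=1-\mu,
\]
and define $\tau$ by $\max_iy_i=Y/3+\tau$. The edges inside $K\cup Z'$ contribute to $W(x)$ at most
\begin{equation}\label{one:eq}
y_ay_b+y_ay_c+y_by_c\leq\left(\frac Y3+\tau\right)\left(\frac{2Y}3-\tau\right)+\frac14\left(\frac{2Y}3-\tau\right)^2=\frac{Y^2}{3}-\frac{3\tau^2}{4}.
\end{equation}
Moreover
\begin{equation}\label{M:eq}
M(x)\geq\sum_ix(p_i)(Y-y_i)\geq s\left(\frac{2Y}{3}-\tau\right).
\end{equation}

\medskip
\textbf{Edges between $U$ and $K\cup Z'$.} We claim that every $q\in U$ satisfies
\begin{equation}\label{two:eq}
\sum_{p\in K\cup Z'}|l(pq)|\,x(p)\leq h+\frac Y3+\tau .
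\end{equation}
The vertex $q$ sends at most one edge to $K$, and that edge has one label by Lemma \ref{struct:lem} (iii). So (\ref{two:eq}) holds if $q$ sends no double edge to $Z'$.

Suppose instead that $qq_k$ is double. Since $p_i\in V_i$ and $l(p_iq_k)=\{j\}$, Lemma \ref{struct:lem} (vi) rules out $l(qq_k)=\{j,k\}$. By symmetry it also rules out $\{i,k\}$, so $l(qq_k)=\{i,j\}$. The labels $i,j$ cannot appear on $qp_i$ by Lemma \ref{struct:lem} (vi), and $k$ cannot appear on it by Lemma \ref{struct:lem} (ii). Thus $q$ is not adjacent to $p_i$, and likewise not to $p_j$.

If $qq_i$ were also double then its labels would be $\{j,k\}$. The label $j$ would then appear on both $q_iq$ and $q_iq_k$, contradicting Lemma \ref{struct:lem} (vi). The same applies to $qq_j$. So the sum in (\ref{two:eq}) is at most $h+x(q_k)+x(p_k)=h+y_k$, and the claim follows.

\medskip
\textbf{Edges inside $U$.} Let $D$ be the graph of double edges in the clique $U$. Suppose that $qv_1$ and $qv_2$ are distinct edges of $D$. Their label sets intersect, so by Lemma \ref{struct:lem} (vi) the set $l(v_1v_2)$ is disjoint from both. Hence $l(qv_1)=l(qv_2)$, and $v_1v_2$ carries only the third label. In particular $D$ is triangle-free. It also has maximum degree at most two, since three $D$-neighbours of $q$ would span a triangle with a common label, contrary to Lemma \ref{struct:lem} (v).

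Let $\sigma=\sum_{q\in U}x(q)^2$ and $\Delta=\sum_{qq'\in D}x(q)x(q')$. The weighted form of Mantel's theorem \cite{MS} gives $\Delta\leq\mu^2/4$. The degree bound and $x(q)x(q')\leq(x(q)^2+x(q')^2)/2$ give $\Delta\leq\sigma$. So the edges inside $U$ contribute to $W(x)$ exactly
\begin{equation}\label{three:eq}
\frac{\mu^2-\sigma}{2}+\Delta\leq\frac{\mu^2}{2}+\frac{\Delta}{2}\leq\frac{5\mu^2}{8}.
\end{equation}

\medskip
We now substitute (\ref{one:eq})--(\ref{three:eq}) into (\ref{comp:eq}), and use $Y=1-\mu=s+h$ and $h=r-\mu$:
\begin{align*}
W(x^0)&\leq\frac{Y^2}{3}-\frac{3\tau^2}{4}+\mu\left(h+\frac Y3+\tau\right)+\frac{5\mu^2}{8}+\theta\left(\tau-\frac{2h}{3}\right)\\
&=\frac13+\mu\left(r-\frac13\right)-\frac{3\mu^2}{8}+(\mu+\theta)\tau-\frac{3\tau^2}{4}-\frac{2\theta(r-\mu)}{3}\\
&\leq\frac13+\mu\left(r-\frac13\right)-\frac{\mu^2}{24}+\frac{4\theta\mu}{3}+\frac{\theta^2}{3}-\frac{2\theta r}{3}\\
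&\leq\frac13+\mu\left(r-\frac13\right)+11\theta^2-\frac{2\theta r}{3}.
\end{align*}
The third line uses $(\mu+\theta)\tau-3\tau^2/4\leq(\mu+\theta)^2/3$, and the fourth uses $(\mu-16\theta)^2\geq0$. Since $0\leq\mu\leq1$ and $11\theta^2-2\theta r/3=-r^2/99$, the lemma follows. \qed

\medskip
\emph{Proof of Lemma \ref{exact:lem}:} In this proof $i,j,k$ range over $\{1,2,3\}$. Take a partition $V_1,V_2,V_3$ of $V(G)$ such that the set $T$ of triples in $V_1\times V_2\times V_3$ that are edges has size at least $(1/27-\gamma)n^3$. Call the other triples of $V_1\times V_2\times V_3$ \emph{missing}. There are at most $\gamma n^3$ of them.

If $|V_i|=(1/3+\alpha)n$ then $|V_1||V_2||V_3|\leq(1/27-\alpha^2(1-\alpha)/4)n^3$. As $\alpha\leq2/3$ this gives $\alpha^2\leq12\gamma$, so $|\alpha|\leq4\cdot10^{-5}$. In particular
\begin{equation}\label{size:eq}
|V_i|\geq\frac n4,\qquad |V_i||V_j|\leq\left(\frac19+3\cdot10^{-5}\right)n^2\qquad\text{for all }i,j.
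\end{equation}
Call a vertex \emph{typical} if it lies in at most $10^{-5}n^2$ missing triples. At most $3\cdot10^{-5}n$ vertices are not typical.

For a vertex $v$ and $\{i,j,k\}=\{1,2,3\}$, let $T_i(v)$ be the set of triples $(x_1,x_2,x_3)\in V_1\times V_2\times V_3$ with $vx_jx_k\in E(G)$. If $uvw\in E(G)$ and the indices $i_u,i_v,i_w$ are not all distinct, then
\begin{equation}\label{box:eq}
|T\cap T_{i_u}(u)\cap T_{i_v}(v)\cap T_{i_w}(w)|<10^{-4}n^3 .
\end{equation}
Indeed, otherwise Theorem \ref{box:thm}, applied with $t+3$ in place of $t$, gives a product of three $t$-sets avoiding $u,v,w$ inside this intersection. Together with $uvw$ it forms $Q_t$ if the three indices are equal, and $P_t$ if exactly two are.

A pair with one vertex in $V_i$ and the other in $V_j$ has \emph{type} $ij$. There are three \emph{inner} types $11,22,33$ and three \emph{cross} types $12,13,23$. Put $\beta=10^{-3}$, and say that a type is \emph{dense at $v$} if the link of $v$ has at least $\beta n^2$ pairs of that type. We show that at every vertex $v$ exactly one type is dense, and that it is a cross type.

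\medskip
\textbf{Case (i):} No cross type is dense at $v$.

By (\ref{size:eq}) there are at most $(1/18+2\cdot10^{-5})n^2$ pairs of each inner type. The bound on $d(v)$ therefore forces two inner types to be dense, say $11$ and $22$. Consider the 5-tuples
\[
(x_1',x_1'',x_2',x_2'',x_3)\in V_1\times V_1\times V_2\times V_2\times V_3
\]
for which $vx_1'x_1''$ and $vx_2'x_2''$ are edges. There are at least $(2\beta n^2)^2n/4=10^{-6}n^5$ of them, and at most $4\gamma n^5$ contain a missing triple. Applying Theorem \ref{box:thm} to the others gives a copy of $R_t$ with $z=v$. So this case does not occur.

\medskip
\textbf{Case (ii):} A cross type, say $23$, and some other type $ij$ are both dense at $v$.

Fewer than $\beta n^2$ pairs contain a vertex that is not typical, so there is an edge $vuw$ with $u\in V_i$ and $w\in V_j$ both typical. We have $|T_1(v)|\geq\beta n^3/4$, while $T_i(u)$ and $T_j(w)$ each omit at most $10^{-5}n^3$ triples of $V_1\times V_2\times V_3$. Hence
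\[
|T\cap T_1(v)\cap T_i(u)\cap T_j(w)|\geq(\beta/4-\gamma-2\cdot10^{-5})n^3>10^{-4}n^3.
\]
The indices $1,i,j$ are not all distinct, so this contradicts (\ref{box:eq}). This case does not occur either.

\medskip
Thus each vertex $v$ has a unique dense type $jk$, with $j\neq k$. Let $\phi(v)$ be the third index. The link of $v$ has at least $(1/9-\gamma-5\beta)n^2$ pairs of type $jk$, so by (\ref{size:eq}) it omits at most $6\beta n^2$ such pairs. Consequently $T_{\phi(v)}(v)$ omits at most $6\beta n^3$ triples of $V_1\times V_2\times V_3$. For any edge $uvw$ we get
\[
|T\cap T_{\phi(u)}(u)\cap T_{\phi(v)}(v)\cap T_{\phi(w)}(w)|\geq(1/27-\gamma-18\beta)n^3>10^{-4}n^3 .
\]
By (\ref{box:eq}) the values $\phi(u),\phi(v),\phi(w)$ are distinct. So $\phi$ defines a tripartition of $G$. \qed

\medskip
It remains to prove Lemmas \ref{ax:lem} and \ref{struct:lem}. Since cleanness forbids homomorphisms, the vertices named below need not be distinct unless they lie in a common edge.

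\medskip
\emph{Proof of Lemma \ref{ax:lem}:} We first show that no edge $uvw$ has two vertices in one of the three sets and its third vertex in $\Gamma_{xyz}$. By symmetry we may suppose that $u,v\in N(yz)$ and $w\in N(yz)\cup N(xz)$. Send the vertices of $X_1,X_2,X_3$ to $x,y,z$, and the three remaining vertices to $u,v,w$. This is a homomorphism from $Q_1$ if $w\in N(yz)$, and from $P_1$ if $w\in N(xz)$, a contradiction.

If $p\in N(yz)\cap N(xz)$ then $xpz$ is an edge of the kind just excluded, because $x,p\in N(yz)$ and $z\in\Gamma_{xyz}$. So the three sets are pairwise disjoint, and every edge inside $\Gamma_{xyz}$ meets each of them once. \qed

\medskip
\emph{Proof of Lemma \ref{struct:lem}:} Here again $\{i,j,k\}=\{a,b,c\}$. Most parts follow by applying Lemma \ref{ax:lem} to a suitable edge.

(i) Apply it to $abc$, recalling that $a\in V_a$, $b\in V_b$ and $c\in V_c$.

(ii) Apply it to $pjk$. The three classes are $N(jk)\ni i,p$, $N(pj)\ni k$ and $N(pk)\ni j$. If $q,q'\in N(pj)$ then none of $a,b,c$ forms an edge with $qq'$. If $q\in N(pj)$ and $q'\in N(pk)$ then only $i$ can.

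(iii) Let $p\in V_i$ and apply it to $pjk$ again. The labels $j,k$ cannot both appear on $pq$, since $N(pj)$ and $N(pk)$ are disjoint. If $i$ appears together with $j$ or $k$, then the edge $ipq$ lies in $\Gamma_{pjk}$ and has two vertices in $N(jk)$, which is impossible.

(iv) By (i) we have $l(pp')=\{k\}$, and by (iii) each of $pq$ and $p'q$ has one label. By (ii), applied at $p$ and at $p'$, neither label is $k$, and $l(pq)=\{j\}$ iff $l(p'q)=\{i\}$. The only case left to exclude is $l(pq)=\{i\}$, $l(p'q)=\{j\}$. In that case
\[
ijk,\quad pjk,\quad ip'k,\quad pp'k,\quad qip,\quad qjp'
\]
are all edges. Sending $X_1',X_1'',X_2',X_2'',X_3,z$ to $i,p,j,p',k,q$ is then a homomorphism from $R_1$, a contradiction.

(v) If $qq'$ had three labels then the edge $abc$ would lie in the class $N(qq')$ of $\Gamma_{aqq'}$. If the label $i$ appeared on all edges of a triangle $qq'y$ then $y$ would lie in both $N(iq)$ and $N(iq')$. Both contradict Lemma \ref{ax:lem}.

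(vi) By symmetry suppose that $i\in l(yq)$, and apply Lemma \ref{ax:lem} to $iqq'$. We have $q',y\in N(iq)$ and $i,j\in N(qq')$. So neither $iq'y$ nor $jq'y$ is an edge, which is the first statement. Also $ijy$ is not an edge, so $y\notin V_k$, which is the second. \qed

\section{Conclusion}
Theorem \ref{main:thm} settles which 3-graphs force tripartiteness under a minimum degree condition. For the equality $\ex(n,F)=s_3(n)$ it gives a sufficient condition only, so it does not fully answer the question of Balogh, Clemen and Luo. The condition is, however, close to a necessary one. Suppose that $\ex(n,F)=s_3(n)$ for large $n$. Then adding any triple to $S_3(n)$ creates a copy of $F$. So does adding to $S_3(n-1)$ a vertex whose link consists of all pairs inside the three classes, since this vertex has degree $n^2/6-O(n)$. Hence $F$ satisfies (C1), satisfies (C2) without the restriction on how $e$ meets other edges, and satisfies (C3) with pairs inside $V_3$ also allowed.

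We have made no attempt to optimise $\epsilon$. The construction of Liu, Ren and Wang \cite{LRW} for $F_5$ shows that it must be smaller than $1/45$. It would be interesting to know whether Theorem \ref{main:thm} holds for every $\epsilon<1/45$.

\end{document}
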